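\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Equicontinuous factors of flows on manifolds]{Equicontinuous factors of flows on compact manifolds and neighborhood retracts}
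\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 55N30, 54C55, 57K30}

\begin{document}

\begin{abstract}
Let an arbitrary group act by homeomorphisms on a compact manifold or, more generally, on a compact absolute neighborhood retract $K$. We prove that every minimal equicontinuous factor $L$ is a homogeneous space of a compact Lie group and satisfies $\dim L\leq\dim K$. The reason is that the factor map behaves cohomologically like a fiber bundle: its Leray sheaves are locally constant with finitely generated stalks. For these spaces, this removes the commutativity assumption from a theorem of Edeko and complements its bound by the first Betti number with a bound by the dimension. Both conclusions fail for locally path-connected spaces in general, where we extend Edeko's theorem to all groups without nonabelian free subgroups. As an application, a closed, connected, orientable three-manifold carries a homeomorphism with an irrational rotation factor if and only if it fibers over the circle.
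\end{abstract}

\maketitle

A minimal equicontinuous flow is a homogeneous space of a compact group, and such a space may well be infinite-dimensional. It is natural to expect that much less is possible if the flow is a factor of a flow on a compact manifold. For \emph{distal} minimal flows on manifolds this is classical: the maximal equicontinuous factor is then a homogeneous space of a compact Lie group, and passing to a factor does not increase the dimension, see Rees \cite{Rees} and Ihrig and McMahon \cite{IM}.

Without distality, Hauser and J\"ager showed that the map from a locally connected compact space onto its maximal equicontinuous factor has connected fibers \cite[Theorem A]{HJ}. Using surface topology, they deduced that for a homeomorphism of $\T^2$ this factor, if minimal, is a rotation on $\T^2$, on $\T$, or on a point \cite[Theorem B]{HJ}. In arbitrary dimension, the strongest result known to us is due to Edeko.

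\begin{theorem*}[{\cite[Theorem 3.2]{Edeko}}]
Let an abelian group $G$ act on a locally path-connected compact space $K$ whose first singular Betti number $b_1$ is finite, and let $b_0$ be the number of components of $K$. Assume that $K$ is metrizable or $G$ is separable, and that the constants are the only invariant continuous functions. Then each equicontinuous factor is a minimal rotation flow on $A\times\T^m$, where $A$ is a finite abelian group with $|A|\leq b_0$ and $m\leq b_1/b_0$.
\end{theorem*}

The closing remarks of \cite{Edeko} raise two problems. Is the factor still a homogeneous space of a compact Lie group if $G$ is not abelian? And is its dimension bounded by that of $K$? As explained there, connectedness of the fibers is not enough to decide either question. The first homology does not detect semisimple groups, and by a theorem of Hurewicz \cite{Hurewicz} a map with connected fibers can send $S^3$ onto an infinite-dimensional space.

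Our main result answers both questions positively for compact absolute neighborhood retracts (ANRs). This class contains all compact topological manifolds, all finite CW complexes, and all locally contractible compact metric spaces of finite dimension.

\begin{theorem*}
Let $K$ be a compact ANR, $G$ any group, and $p\colon(K,G)\to(L,G)$ a factor map onto a minimal equicontinuous flow. Then $G$ acts on $L$ through a dense subgroup of a compact Lie group that is transitive on $L$. The Leray sheaves of $p$ are locally constant, and all fibers $F$ of $p$ have the same finitely generated \v{C}ech cohomology. If $d$ is the largest degree with $H^d(F;\Z)\neq0$, then
\[
\dim L+d\leq\dim K\qquad\text{and}\qquad\chi(K)=\chi(L)\chi(F),
\]
and the inequality is an equality if $K$ is a closed manifold.
\end{theorem*}

Nothing is assumed about the dynamics on $K$. If all invariant continuous functions on $K$ are constant, as in Edeko's theorem, then every equicontinuous factor is minimal and the theorem applies to all of them. The full statement, Theorem~\ref{thm:main}, also replaces $\dim K$ by homotopy invariants. For abelian $G$ and connected $K$, for instance, $L$ is a torus with
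\[
\dim L\leq\min\bigl\{b_1(K),\ \max\{q\mid b_q(K)\neq0\}\bigr\}.
\]
In Corollary~\ref{cor:three} we combine it with a theorem of Friedl and Vidussi to determine which tori occur as minimal rotation factors on each closed orientable three-manifold. On the product of a circle and an orientable surface of genus $g\geq2$, the first Betti number allows dimensions up to $2g+1$, whereas the true maximum is $1$.

Being an ANR is a stronger requirement than local path-connectedness, and some such requirement is necessary: Proposition~\ref{prop:example} shows that both questions have a negative answer for locally path-connected continua of dimension at most three. On general locally connected spaces we prove instead that Edeko's bound holds for every group without nonabelian free subgroups, with no countability assumptions (Theorem~\ref{thm:lc}). This contains the theorem quoted above.

The main theorem can be viewed as an analogue in all degrees of the result of Hauser and J\"ager, which concerns $H^0$ of the fibers. For circle factors of homeomorphisms of $\T^2$, a precursor in degree one is the description of the fibers as annular continua by J\"ager and Passeggi \cite{JP}. There are also topological criteria for local constancy of sheaves, such as those of Dydak and Walsh \cite{DW}. These start from finitely generated, mutually isomorphic stalks, which in our situation is part of what has to be proved.

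The key step is Proposition~\ref{prop:slide}. Take $g\in G$ that acts on $L$ almost like a very short piece of a one-parameter group. Since $K$ is an ANR, the first few translates of a cohomology class under $g$ become linearly dependent after its domain is slightly shrunk. The resulting linear recurrence carries the vanishing of the class over a macroscopic distance. This is similar in spirit to the use of finite-dimensionality in Milnor's study of infinite cyclic coverings \cite{Milnor}, with $g$ in the role of the deck transformation. Section~\ref{sec:prelim} contains preliminaries, Section~\ref{sec:leray} establishes local constancy, and Section~\ref{sec:main} proves the main theorem and its consequences.

\medskip
\textbf{Notation and Terminology.} Compact spaces are Hausdorff, ANRs are metrizable, $\dim$ is the covering dimension, and $\T=\R/\Z$. A \emph{flow} $(K,G)$ is an action of a group $G$ by homeomorphisms on a nonempty compact space; a topology on $G$ plays no role. A \emph{factor map} is a continuous equivariant surjection. We write $E(L,G)$ for the closure of the image of $G$ in the topological group $\Homeo(L)$, which carries the compact-open topology. The flow $(L,G)$ is equicontinuous precisely if $E(L,G)$ is compact, and then $E(L,G)$ is its \emph{Ellis group}.

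Cohomology is \v{C}ech or, equivalently, sheaf cohomology, for which we refer to \cite{Bredon}. On ANRs it agrees with singular cohomology. The coefficient ring $R$ is $\Z$ or a field. We let $b_q(X)$ be the rank of $H^q(X;\Z)$ and put $\chi(X)=\sum_q(-1)^qb_q(X)$. Recall that $H^1(X;\Z)$ is the group of homotopy classes of maps $X\to\T$. For locally path-connected $X$ it embeds into $\operatorname{Hom}(H_1(X),\Z)$ by the lifting criterion, so $b_1(X)$ is at most the singular Betti number whenever the latter is finite.

Every ANR is homotopy dominated by a CW complex, and a compact ANR is dominated by the nerve of any sufficiently fine finite open cover \cite[Chapter IV]{Hu}. The \emph{homotopy dimension} $\hd K$ of a compact ANR is the least dimension of a dominating CW complex. It is thus finite, and $\hd K\leq\dim K$.

\section{Factors and Lie quotients}\label{sec:prelim}

Let $(L,G)$ be an equicontinuous flow with Ellis group $E$. Its minimal subsets are the $E$-orbits, see \cite[Chapters 2 and 3]{Auslander}. Denote by $\cN$ the set of closed normal subgroups $N\subset E$ for which $E/N$ is a Lie group. It is closed under finite intersections, and $\bigcap\cN=\{1\}$ by the Peter--Weyl theorem. Consequently,
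\begin{equation}\label{eq:limit}
L=\varprojlim_{N\in\cN}L/N.
\end{equation}
Each orbit space $L/N$ is an equicontinuous factor of $L$ whose Ellis group is a quotient of $E/N$, hence a Lie group. If $L$ is minimal, $L/N$ is a closed homogeneous manifold. The following criterion goes back to Montgomery and Zippin \cite[Section 6.3]{MZ}; we include the short proof.

\begin{lemma}\label{lem:lie}
Let $(L,G)$ be a minimal equicontinuous flow on a locally connected space. If $\sup_{N\in\cN}\dim L/N<\infty$, then $E$ is a Lie group.
\end{lemma}

\begin{proof}
Choose $N\in\cN$ with $\dim L/N$ maximal, and let $\pi\colon L\to L/N$ be the projection. For $N'\in\cN$ with $N'\subset N$, the map $L/N'\to L/N$ is an equivariant map between compact homogeneous manifolds of equal dimension. It is therefore a finite covering of constant degree.

Fix an open ball $U\subset L/N$ and $y\in U$. The components of $\pi^{-1}(U)$ are open, so only a finite number $c$ of them meet the compact set $\pi^{-1}(y)$. The sheets of $L/N'$ over $U$ pull back to disjoint clopen subsets of $\pi^{-1}(U)$, each of which meets $\pi^{-1}(y)$. Hence the degree is at most $c$. Choose $N'$ with maximal degree. Then $L/N''\to L/N'$ is bijective for all $N''\subset N'$ in $\cN$, and $L=L/N'$ by \eqref{eq:limit}. As $E$ acts faithfully, $N'$ is trivial.
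\end{proof}

The next lemma is a version of the classical observation that a nonconstant unimodular eigenfunction on a continuum has no continuous logarithm.

\begin{lemma}\label{lem:h1}
Let $p\colon(K,G)\to(L,G)$ be a factor map, where $K$ is locally connected, $L$ is minimal, and $E=E(L,G)$ is a compact Lie group. For every component $K_0$ of $K$, the image $L_0=p(K_0)$ is a component of $L$, and $p^*\colon H^1(L_0;\Z)\to H^1(K_0;\Z)$ is injective.
\end{lemma}

\begin{proof}
Let $G_0$ consist of those $g\in G$ that preserve $K_0$ and act on $L$ by elements of the identity component $E^0$. Since $K$ and $E$ have finitely many components, $G_0$ has finite index in $G$, so its image is dense in $E^0$. Thus the closed connected set $L_0$ is $E^0$-invariant. The components of $L$ are the $E^0$-orbits, so $L_0$ is one of them.

Represent a class in $H^1(L_0;\Z)$ by a smooth map $\theta\colon L_0\to\T$. Averaging the closed form $d\theta$ over the connected group $E^0$ changes it by an exact form, so we may assume that $d\theta$ is invariant. Then $\theta\circ h-\theta$ is constant for each $h\in E^0$. Suppose that $\theta\circ p$ is null-homotopic on $K_0$, and let $f\colon K_0\to\R$ be a lift. For $g\in G_0$, the continuous function $f\circ g-f$ takes values in a coset of $\Z$, so it is constant. This constant is zero because $f\circ g$ and $f$ have the same maximum. Hence $\theta$ is invariant under $G_0$, thus under $E^0$, and so it is constant.
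\end{proof}

\begin{remark}\label{rem:tits}
Suppose that $E(L,G)$ is a compact Lie group and that $G$ has no nonabelian free subgroup. Then its image in $E(L,G)$ has none either. By the Tits alternative \cite[Theorem 1]{Tits}, a linear group in characteristic zero without such subgroups is virtually solvable. Therefore $E(L,G)^0$ is solvable, hence a torus. If $L$ is minimal, its components are tori.
\end{remark}

\section{Neighborhood retracts and local constancy of Leray sheaves}\label{sec:leray}

Throughout this section, $K$ is a compact ANR, $p\colon(K,G)\to(L,G)$ is a factor map, and $E=E(L,G)$. Equicontinuity will not be needed before Theorem~\ref{thm:leray}.

A \emph{pair} $P=(A,A_0)$ consists of closed sets $A_0\subset A\subset L$, and $A$ is identified with $(A,\emptyset)$. For a second pair $Q=(B,B_0)$ we write $P\subset Q$ if $A\subset B$ and $A_0\subset B_0$, and $P\Subset Q$ if $A\subset\interior B$ and $A_0\subset\interior B_0$. In the latter case there is a pair $P'$ with $P\Subset P'\Subset Q$. For any two pairs, the set $\{h\in E\mid hP\Subset Q\}$ is open. We put
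\[
H_p^q(P)=H^q\bigl(p^{-1}(A),p^{-1}(A_0);R\bigr).
\]
Every $g\in G$ with $gP\subset Q$ induces a map $g^*\colon H_p^q(Q)\to H_p^q(P)$, compatibly with composition. We use two standard properties of the cohomology of compact pairs. By \emph{continuity}, every class in $H_p^q(P)$ extends to some pair $Q\Supset P$. By \emph{excision}, $H_p^q(P)$ is naturally the compactly supported cohomology of $p^{-1}(A\setminus A_0)$.

The \emph{Leray sheaf} $\cH^q$ of $p$ is the sheaf on $L$ generated by $U\mapsto H^q(p^{-1}(U);R)$. Its stalk at $y$ is $H^q(p^{-1}(y);R)$. More generally, since $p$ is proper, its formation commutes with base change.

The ANR property enters through the following well-known finiteness statement, a form of Wilder's property $(P,Q)$, cf.\ \cite[Section II.17]{Bredon}.

\begin{lemma}\label{lem:finite}
\leavevmode
\begin{enumerate}[(a)]
\item If $A,B\subset L$ are closed and $A\subset\interior B$, the image of $H_p^*(B)\to H_p^*(A)$ is a finitely generated $R$-module.
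\item If $R$ is a field and $P\Subset Q$, then $H_p^q(Q)\to H_p^q(P)$ has finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
The open set $p^{-1}(\interior B)$ is an ANR, so it is dominated by a CW complex. A compact subset of a CW complex lies in a finite subcomplex. Hence the inclusion $p^{-1}(A)\to p^{-1}(B)$ factors up to homotopy through a finite complex, which gives (a).

For (b), write $P=(A,A_0)$ and choose $P'=(A',A_0')$ with $P\Subset P'\Subset Q$. By (a), the kernel $V$ of $H_p^q(Q)\to H_p^q(A')$ has finite codimension. By the exact sequence of $P'$, the restriction of $V$ to $P'$ lies in the image of the connecting map $\delta\colon H_p^{q-1}(A_0')\to H_p^q(P')$. The restriction of $V$ to $P$ therefore lies in the image under $\delta$ of $\operatorname{im}\bigl(H_p^{q-1}(A_0')\to H_p^{q-1}(A_0)\bigr)$, which is finite-dimensional by (a).
\end{proof}

If a one-parameter subgroup of $E$ lifted to a one-parameter group of homeomorphisms of $K$, the next proposition would follow from homotopy invariance. The point is that it suffices to lift approximations, with no control on how the lifts move points within the fibers.

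\begin{proposition}\label{prop:slide}
Let $R$ be a field and $(\phi_t)_{t\in\R}$ a continuous one-parameter subgroup of $E$. Let $P=(A,A_0)$ and $Q=(B,B_0)$ be pairs such that
\[
\phi_tP\subset Q\quad\text{for all }t\in[0,1]\qquad\text{and}\qquad\phi_1A\subset B_0.
\]
Then the restriction $H_p^q(Q)\to H_p^q(P)$ is zero for every $q$.
\end{proposition}

\begin{proof}
Let $u\in H_p^q(Q)$ and extend it to a class $v\in H_p^q(Q_3)$, where $Q\Subset Q_3=(C,C_0)$. Choose pairs $Q\Subset Q_1\Subset Q_2\Subset Q_3$. By Lemma~\ref{lem:finite}, the rank $r$ of $H_p^q(Q_2)\to H_p^q(Q_1)$ is finite. There is an $\epsilon>0$ such that $\phi_tQ_2\Subset Q_3$ for $t\in[0,\epsilon]$, $\phi_tP\Subset Q_1$ for $t\in[-\epsilon,1+\epsilon]$, and $\phi_tA\subset\interior C_0$ for $t\in[1,1+\epsilon]$. Fix an integer $n\geq1$ with $r/n\leq\epsilon$. Then $h=\phi_{1/n}$ satisfies
\begin{align}
h^iQ_2&\Subset Q_3&&\text{for }0\leq i\leq r,\label{eq:c1}\\
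h^jP&\Subset Q_1&&\text{for }-r\leq j\leq n+r,\label{eq:c2}\\
h^jA&\subset\interior C_0&&\text{for }n\leq j\leq n+r.\label{eq:c3}
\end{align}
These are finitely many open conditions on $h\in E$, so they are also satisfied by some $g\in G$. By \eqref{eq:c2} we can define
\[
u_j=(g^j)^*v\in H_p^q(P)\qquad\text{for }-r\leq j\leq n+r.
\]
Here $u_0$ is the restriction of $u$ to $P$. For $n\leq j\leq n+r$, the map $(g^j)^*$ factors through $H_p^q(C_0,C_0)=0$ by \eqref{eq:c3}, so $u_j=0$.

By \eqref{eq:c1}, the classes $(g^i)^*v\in H_p^q(Q_2)$ are defined for $0\leq i\leq r$. Their $r+1$ restrictions to $Q_1$ are linearly dependent, say
\[
\sum_{i=s}^r c_i\,(g^i)^*v\big|_{Q_1}=0\qquad\text{with }0\leq s\leq r\text{ and }c_s\neq0.
\]
Applying $(g^j)^*\colon H_p^q(Q_1)\to H_p^q(P)$ gives the recurrence
\[
\sum_{i=s}^r c_i\,u_{i+j}=0\qquad\text{for }-r\leq j\leq n.
\]
For $0\leq l<n$, the choice $j=l-s$ expresses $u_l$ as a linear combination of $u_{l+1},\dots,u_{l+r-s}$. Since $u_n=\dots=u_{n+r}=0$, downward induction yields $u_0=0$.
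\end{proof}

\begin{lemma}\label{lem:arc}
Let $R$ be $\Z$ or a field, $(\phi_t)_{t\in\R}$ a continuous one-parameter subgroup of $E$, $y\in L$, and $\gamma(t)=\phi_ty$. Then $\gamma^*\cH^q$ is a constant sheaf on $\R$ for every $q$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is not constant. Then $\{t\mid\phi_ty=y\}$ is a discrete subgroup, and after rescaling time $\gamma$ is injective on every closed interval of length $2$. In this proof, $[a,b]$ denotes the segment between $a$ and $b$, in either order. For $c\in\R$ and $0<|s|\leq1$, consider
\[
P=\bigl(\gamma[c,c+s],\{\gamma(c)\}\bigr),\qquad Q=\bigl(\gamma[c-s,c+s],\gamma[c-s,c]\bigr).
\]
The restriction $H_p^*(Q)\to H_p^*(P)$ is an isomorphism by excision. If $R$ is a field, it is also zero, by Proposition~\ref{prop:slide} applied to $t\mapsto\phi_{-st}$. So $H_p^*(P)=0$ over every field. For $R=\Z$, the Bockstein sequences now show that multiplication by each prime is bijective on $H_p^*(P)$. This group therefore equals its tensor product with $\Q$, which is the rational cohomology of the same compact pair. Hence it vanishes as well.

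Let $I$ be a closed interval of length $1$ and $c\in I$. The set $\gamma(I)\setminus\{\gamma(c)\}$ is the topological sum of at most two half-open arcs of the kind just treated. By excision, $H_p^*(\gamma(I),\{\gamma(c)\})=0$, so $H_p^q(\gamma(I))\to H_p^q(\{\gamma(c)\})$ is an isomorphism. This says that the canonical map from the constant sheaf with stalk $H_p^q(\gamma(I))$ to $\cH^q|_{\gamma(I)}$ is an isomorphism on every stalk. Thus $\gamma^*\cH^q$ is locally constant on $\R$, hence constant.
\end{proof}

\begin{theorem}\label{thm:leray}
Let $K$ be a compact ANR and $p\colon(K,G)\to(L,G)$ a factor map such that $E=E(L,G)$ is a compact Lie group. Then the Leray sheaves of $p$, with coefficients in $\Z$ or a field, are locally constant on every $E$-orbit.
\end{theorem}

\begin{proof}
Let $y\in L$, and let $X_1,\dots,X_m$ be a basis of a complement of the isotropy algebra of $y$ in the Lie algebra of $E$. The map
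\[
\Psi\colon\R^m\to Ey,\qquad(t_1,\dots,t_m)\mapsto\exp(t_1X_1)\cdots\exp(t_mX_m)y
\]
is a local diffeomorphism at $0$. On a line parallel to the $i$-th axis it has the form
\[
t\mapsto a\exp(tX_i)by=\exp(t\operatorname{Ad}_aX_i)\,aby
\]
with fixed $a,b\in E$. By Lemma~\ref{lem:arc}, $\Psi^*\cH^q$ is constant on all these lines. By Lemma~\ref{lem:cube} below, it is constant on a cube around $0$.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $I$ be a compact interval. A sheaf $\cF$ on $I^m$ that is constant on every segment parallel to a coordinate axis is constant.
\end{lemma}

\begin{proof}
Let $\pi\colon I^{m-1}\times I\to I^{m-1}$ be the projection. As $\pi$ is proper, the stalk of $\pi_*\cF$ at $x$ is the module of sections of $\cF|_{\{x\}\times I}$. By assumption, this maps isomorphically onto $\cF_{(x,t)}$ for every $t$. Hence $\pi^*\pi_*\cF\cong\cF$. In particular, $\pi_*\cF$ is isomorphic to the restriction of $\cF$ to a slice $I^{m-1}\times\{t\}$, which is constant by induction on $m$.
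\end{proof}

In the situation of Theorem~\ref{thm:leray}, let $U$ be an open or closed $m$-ball in an $m$-dimensional orbit, and let $y\in U$. The Leray sheaves are constant on $U$, so the Leray spectral sequence of $p^{-1}(U)\to U$ has a single nonzero column. For open $U$, the same holds with compact supports. We obtain
\begin{align}
H^q(p^{-1}(U);R)&\cong H^q(p^{-1}(y);R)&&\text{via restriction},\label{eq:ball}\\
H_c^{m+q}(p^{-1}(U);R)&\cong H^q(p^{-1}(y);R)&&\text{if $U$ is open}.\label{eq:ballc}
\end{align}
This already gives a dimension bound, even for factors that are not minimal.

\begin{corollary}\label{cor:nonminimal}
Let $(L,G)$ be any equicontinuous factor of a flow on a compact ANR $K$. Then every minimal subset $M\subset L$ satisfies $\dim M\leq\dim K$.
\end{corollary}

\begin{proof}
Suppose first that $E$ is a Lie group, and put $m=\dim M$. By \eqref{eq:ballc} with $q=0$, some pair of closed subsets of $K$ has nonzero cohomology in degree $m$. Hence $m\leq\dim K$. In general, $M$ is the inverse limit of the minimal subsets $M/N\subset L/N$, and an inverse limit of compact spaces of dimension at most $n$ has dimension at most $n$.
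\end{proof}

\section{Equicontinuous factors}\label{sec:main}

With local constancy in hand, the familiar spectral sequence arguments for fiber bundles apply to factor maps. They give our main result.

\begin{theorem}\label{thm:main}
Let $K$ be a compact ANR, $G$ any group, and $p\colon(K,G)\to(L,G)$ a factor map onto a minimal equicontinuous flow. Let $F$ be a fiber of $p$ and $m=\dim L$.
\begin{enumerate}[(a)]
\item The Ellis group of $(L,G)$ is a compact Lie group, and $L$ is a homogeneous space of it.
\item For $R=\Z$ or a field, the Leray sheaves of $p$ are locally constant. The graded module $H^*(F;R)$ is finitely generated and, up to isomorphism, independent of the fiber.
\item If $d$ is the largest degree with $H^d(F;\Z)\neq0$, then $m+d\leq\hd K\leq\dim K$.
\item One has $\chi(K)=\chi(L)\chi(F)$, $b_0(L)\leq b_0(K)$, and $b_1(L)/b_0(L)\leq b_1(K)/b_0(K)$.
\item If $K$ is a closed $n$-manifold, then $m+d=n$. If $K$ is moreover orientable over the field $k$, then $H^q(F;k)$ is dual to $H^{d-q}(F;k)$ for all $q$.
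\item If $G$ has no nonabelian free subgroup, then the components of $L$ are tori, and for every field $k$
\[
m\leq\min\Bigl\{\frac{b_1(K)}{b_0(K)},\ \max\{q\mid H^q(K;k)\neq0\}\Bigr\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove (b)--(f) under the assumption that $E=E(L,G)$ is a Lie group, and then show that this assumption always holds.

(b) Local constancy is Theorem~\ref{thm:leray}. It shows that all fibers over one component of $L$ have isomorphic cohomology, and $G$ permutes the components transitively. Finite generation follows from Lemma~\ref{lem:finite}(a) and \eqref{eq:ball}, applied to a closed ball and a point in its interior.

(c) Since $H^d(F;\Z)$ is finitely generated and nonzero, there is a prime $\ell$ with $H^d(F;\Z)\otimes\F_\ell\neq0$. This group embeds into $H^d(F;\F_\ell)$. Take $R=\F_\ell$, and let $e\geq d$ be the largest degree with $\cH^e\neq0$. Let $\omega$ be the orientation sheaf of $L$ over $R$, and consider the local system $\cL=(\cH^e)^\vee\otimes\omega$. The Leray spectral sequence of $p^*\cL$ reads
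\[
E_2^{i,j}=H^i(L;\cH^j\otimes\cL)\ \Longrightarrow\ H^{i+j}(K;p^*\cL).
\]
The evaluation $\cH^e\otimes\cL\to\omega$ is surjective, the functor $H^m(L;\cdot)$ is right exact, and $H^m(L;\omega)\neq0$. Hence $E_2^{m,e}\neq0$. As $E_2^{i,j}=0$ whenever $i>m$ or $j>e$, this term survives, so $H^{m+e}(K;p^*\cL)\neq0$. Cohomology with locally constant coefficients is homotopy invariant, so it vanishes above the dimension of any CW complex dominating $K$. Thus $m+d\leq m+e\leq\hd K$.

(d) Take $R=\Q$. A local system of rank $r$ on the finite complex $L$ has Euler characteristic $r\chi(L)$. The Leray spectral sequence therefore gives $\chi(K)=\sum_j(-1)^jb_j(F)\chi(L)$. Since $p$ is surjective, $b_0(L)\leq b_0(K)$. The components of $L$ are homeomorphic to each other, so Lemma~\ref{lem:h1} gives $b_1(L)/b_0(L)\leq b_1(K_0)$ for every component $K_0$ of $K$. Now average over $K_0$.

(e) Let $K$ be orientable over $k$, and let $U\subset L$ be an open ball. By Poincar\'e duality on the manifold $p^{-1}(U)$, the space $H^q(p^{-1}(U);k)$ is dual to $H_c^{n-q}(p^{-1}(U);k)$. By \eqref{eq:ball} and \eqref{eq:ballc}, $H^q(F;k)$ is dual to $H^{n-m-q}(F;k)$. The choice $k=\F_2$ is always allowed and shows that $H^{n-m}(F;\F_2)\neq0$. The Bockstein sequence then gives $d\geq n-m$, and (c) gives equality.

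(f) By Remark~\ref{rem:tits}, a component $L_0$ of $L$ is a torus, so the first bound follows from (d). For the second, take $R=k$. The local system $\cH^j|_{L_0}$ corresponds to a finite-dimensional module $V_j$ over the commutative ring $k[\Z^m]$, and $H^i(L_0;\cH^j)=H^i(\Z^m;V_j)$. Let $J$ be the augmentation ideal, so that $H^m(\Z^m;V_j)\cong V_j/JV_j$. If this group vanishes, Nakayama's lemma provides an element of $1+J$ that annihilates $V_j$. Such an element acts on $H^*(\Z^m;V_j)$ both as zero and as the identity, so this cohomology vanishes in all degrees.

Consequently, every nonzero row of the $E_2$-page for $p^{-1}(L_0)\to L_0$ has a nonzero entry in column $m$. The row $j=0$ is nonzero, as it contains the constants. If $e$ is the index of the highest nonzero row, $E_2^{m,e}$ survives. Thus $H^{m+e}(p^{-1}(L_0);k)\neq0$, and this group is a direct summand of $H^{m+e}(K;k)$.

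(a) Now let $E$ be arbitrary. For every $N\in\cN$, what we have proved applies to $K\to L/N$ and gives $\dim L/N\leq\hd K<\infty$. As a quotient of $K$, the space $L$ is locally connected. By Lemma~\ref{lem:lie}, $E$ is a Lie group.
\end{proof}

The estimate by the first Betti number used only Section~\ref{sec:prelim}. It therefore holds on all locally connected spaces, which gives the following extension of \cite[Theorem 3.2]{Edeko}. It applies, for example, to all groups that are amenable as discrete groups.

\begin{theorem}\label{thm:lc}
Let $K$ be a locally connected compact space with $b_1(K)<\infty$, and let $G$ be a group without nonabelian free subgroups acting on $K$. Then every minimal equicontinuous factor $(L,G)$ has a compact Lie group as its Ellis group, and $L$ is a disjoint union of at most $b_0(K)$ tori of dimension $m\leq b_1(K)/b_0(K)$. If $G$ is abelian, $(L,G)$ is a rotation flow on $A\times\T^m$ with $A$ a finite abelian group of order at most $b_0(K)$.
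\end{theorem}

\begin{proof}
Choose a component $K_0$ of $K$ with $b_1(K_0)\leq b_1(K)/b_0(K)$. For $N\in\cN$, the components of $L/N$ are tori by Remark~\ref{rem:tits}, and their dimension is at most $b_1(K_0)$ by Lemma~\ref{lem:h1}. By Lemma~\ref{lem:lie}, the Ellis group $E$ is a Lie group, so we may take $N=\{1\}$. Clearly $L$ has at most $b_0(K)$ components. If $G$ is abelian, then so is $E$. Its faithful transitive action is then free and identifies $L$ with the compact abelian Lie group $E$.
\end{proof}

We turn to consequences of Theorem~\ref{thm:main}. The first describes the case of equality in the dimension bound.

\begin{corollary}
Let $(K,G)$ be a flow on a compact ANR whose invariant continuous functions are constant, and let $p\colon K\to L$ be the map onto its maximal equicontinuous factor. If $\dim L=\hd K$, in particular if $\dim L=\dim K$, then all fibers of $p$ have the integral cohomology of a point, and $p^*\colon H^*(L;\Z)\to H^*(K;\Z)$ is an isomorphism.
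\end{corollary}

\begin{proof}
The fibers are connected by \cite[Theorem A]{HJ}, and $d=0$ by Theorem~\ref{thm:main}(c). The Vietoris--Begle theorem gives the last assertion.
\end{proof}

\begin{corollary}
Let $\varphi$ be a homeomorphism of a connected compact ANR $K$ whose invariant continuous functions are constant. Then the eigenvalues of $f\mapsto f\circ\varphi$ on $C(K)$ form a free abelian group of rank at most $\min\{b_1(K),\max\{q\mid b_q(K)\neq0\}\}\leq\dim K$.
\end{corollary}

\begin{proof}
Every continuous eigenfunction factors through the maximal equicontinuous factor. This is a minimal rotation on some $\T^m$, whose eigenvalue group is isomorphic to $\Z^m$. Apply Theorem~\ref{thm:main}(f) with $k=\Q$.
\end{proof}

In dimension three, the constraints of Theorem~\ref{thm:main} lead to a complete answer. We need the vanishing theorem for twisted Alexander polynomials of Friedl and Vidussi, which rests on work of Agol and Wise. For a map $\theta\colon X\to\T$, write
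\[
X_\theta=\{(x,t)\in X\times\R\mid\theta(x)=t+\Z\}.
\]
If $\kappa\colon K'\to K$ is a finite regular cover and $\theta\colon K\to\T$, then $H_1(K'_{\theta\kappa};\Z)$ is the associated twisted Alexander module. If it has finite rank as an abelian group, it is a torsion $\Z[t^{\pm1}]$-module, which means that the twisted Alexander polynomial is nonzero. We can therefore state their result as follows.

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 2.1]{FV}}]\label{thm:fv}
Let $K$ be a closed, connected, orientable three-manifold and let $\theta\colon K\to\T$ be not null-homotopic. If $H_1(K'_{\theta\kappa};\Q)$ is finite-dimensional for every finite regular cover $\kappa\colon K'\to K$, then $\theta$ is homotopic to a fiber bundle projection.
\end{theorem}

\begin{corollary}\label{cor:three}
Let $K$ be a closed, connected, orientable three-manifold and $m\geq1$. Some homeomorphism of $K$ has a minimal rotation of $\T^m$ as a factor if and only if one of the following holds:
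\begin{enumerate}[(i)]
\item $m=1$ and $K$ fibers over the circle;
\item $m=2$ and $K$ is a principal circle bundle over $\T^2$;
\item $m=3$ and $K$ is homeomorphic to $\T^3$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are sufficient. In case (i), take an irrational time of the suspension flow. In case (ii), a minimal rotation of $\T^2$ is isotopic to the identity and hence lifts to the bundle. Case (iii) is clear.

Conversely, let $\varphi$ be a homeomorphism and $p\colon K\to\T^m$ a continuous map with $p\circ\varphi=p+\alpha$, where $\Z\alpha$ is dense in $\T^m$. By Theorem~\ref{thm:main}, $m\leq3$ and $m\leq b_1(K)$.

We first arrange that $p$ has connected fibers. By \eqref{eq:ball} in degree zero, for an open ball $U$ and $y\in U$, inclusion gives a bijection between the finitely many components of $p^{-1}(y)$ and those of $p^{-1}(U)$. So the components of the fibers form a finite covering space of $\T^m$, and $p$ lifts to a continuous surjection $p'$ onto it with connected fibers. This covering space is connected, hence an $m$-torus on which the covering map is a homomorphism. The map $p'\circ\varphi-p'$ takes values in the finite preimage of $\alpha$, so it is a constant $\alpha'$. The closure of $\Z\alpha'$ maps onto $\T^m$, so it has dimension $m$ and is the whole torus. We may thus replace $p$ by $p'$.

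Let $\theta\colon K\to\T$ be the first coordinate of $p$. It is not null-homotopic by Lemma~\ref{lem:h1}. Let $\kappa\colon K'\to K$ be a finite regular cover. As $\pi_1(K)$ has only finitely many subgroups of each index, some power $\varphi^j$ with $j\geq1$ lifts to a homeomorphism of $K'$. Then $\theta\kappa$ is a factor map from this lift onto an irrational rotation. By Theorem~\ref{thm:main}(b), the rational Leray sheaves of the proper map $K'_{\theta\kappa}\to\R$ are constant of finite rank. So $H^1(K'_{\theta\kappa};\Q)$ is finite-dimensional, and so is $H_1(K'_{\theta\kappa};\Q)$. By Theorem~\ref{thm:fv}, $\theta$ is homotopic to a bundle projection. This settles the case $m=1$.

Now let $m\in\{2,3\}$, and let $\Sigma$ be the fiber of this bundle, so that $K_\theta\cong\Sigma\times\R$. The map $p$ induces a proper surjection $K_\theta\to\R\times\T^{m-1}$ with the same connected fibers $F$ and with locally constant Leray sheaves. In particular, $\Sigma$ is connected. By Theorem~\ref{thm:main}(e), $b_1(F)=3-m$. The exact sequence of low-degree terms of the Leray spectral sequence gives
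\[
1\leq m-1\leq b_1(\Sigma)\leq(m-1)+b_1(F)=2.
\]
Hence the closed orientable surface $\Sigma$ is a torus, and $K$ is the mapping torus of a matrix $S\in\mathrm{SL}_2(\Z)$. We have $1+\dim\ker(S-\mathrm{id})=b_1(K)\geq m$. For $m=3$, this forces $S=\mathrm{id}$. For $m=2$, it shows that $S$ is conjugate to $\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$ for some $e\in\Z$, and then $K$ is a principal circle bundle over $\T^2$.
\end{proof}

Finally, we show that the ANR assumption in Theorem~\ref{thm:main} cannot be weakened to local path-connectedness, even in finite dimension. A map $q\colon Y\to X$ of compact metric spaces is \emph{$2$-soft} if the following holds: whenever $Z$ is compact metric with $\dim Z\leq2$ and $f\colon Z\to X$ is continuous, every continuous lift of $f$ to $Y$ defined on a closed subset of $Z$ extends to a continuous lift on $Z$. Such maps are surjective and open, as one sees by taking for $Z$ a point or a convergent sequence.

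Dranishnikov constructed a $2$-soft map from the three-dimensional Menger compactum onto the Hilbert cube \cite{Dranishnikov}, see also \cite{ARS}. By restricting it, one sees that every compact metric space is the image of a compact metric space of dimension at most three under a $2$-soft map. We make this equivariant. Recall that a \emph{Peano continuum} is a connected, locally path-connected compact metric space or, equivalently, a metrizable continuous image of $[0,1]$.

\begin{proposition}\label{prop:example}
Let $G$ be a countably infinite group and $(L,G)$ a minimal flow on a Peano continuum. There is a factor map $p\colon(K,G)\to(L,G)$ such that $K$ is a Peano continuum with $\dim K\leq3$, $p$ induces an isomorphism of fundamental groups, and all invariant continuous functions on $K$ are constant.
\end{proposition}

\begin{proof}
Put $K_0=L$. Given $(K_i,G)$, choose a $2$-soft map $q_i\colon Y_i\to K_i$ with $\dim Y_i\leq3$ and define
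\[
K_{i+1}=\bigl\{(x,(y_g)_{g\in G})\in K_i\times Y_i^G\bigm|q_i(y_g)=gx\text{ for all }g\in G\bigr\},
\]
with the action $h(x,(y_g)_g)=(hx,(y_{gh})_g)$. The projection $\pi_i\colon K_{i+1}\to K_i$ is equivariant. It is $2$-soft because lifts can be extended in each coordinate separately. Let $K=\varprojlim K_i$. Each $\pi_i$ factors through $Y_i$, so $K$ is also an inverse limit of the $Y_i$ and $\dim K\leq3$. By successive lifting, the projection $p\colon K\to L$ is $2$-soft.

Lifting loops, and discs relative to their boundary, shows that $p$ is bijective on fundamental groups. Next, take a continuous surjection from the Cantor set in $[0,1]$ onto $K$. Its composition with $p$ extends to $[0,1]$, since $L$ is path-connected and uniformly locally path-connected. By softness, the surjection itself extends to $[0,1]$. So $K$ is a Peano continuum.

It remains to prove topological transitivity. We show by induction that for nonempty open sets $W,W'\subset K_i$ there are infinitely many $h\in G$ with $hW\cap W'\neq\emptyset$; this property then passes to $K$. For $K_0$ it holds by minimality, since finitely many translates of the set of such $h$ cover $G$. Let $W,W'\subset K_{i+1}$ be basic open sets that restrict only $x$ and the coordinates $y_g$ for $g$ in finite sets $S$ and $S'$, respectively. Since $\pi_i$ is open, infinitely many $h$ satisfy $h\pi_i(W)\cap\pi_i(W')\neq\emptyset$, and all but finitely many of them satisfy $S'h\cap S=\emptyset$. For such an $h$, pick $(x,y)\in W$ and $(hx,y')\in W'$, and replace $y_{gh}$ by $y'_g$ for each $g\in S'$. The resulting point lies in $W\cap h^{-1}W'$.
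\end{proof}

\begin{remark}
Apply Proposition~\ref{prop:example} to a minimal rotation on $\T^m$. The resulting $\Z$-flow satisfies all hypotheses of Edeko's theorem and has $\T^m$ as a factor, although $\dim K\leq3$ and $m$ is arbitrary. So no bound in terms of $\dim K$ holds in the generality of Theorem~\ref{thm:lc}, and the bound by the first Betti number is attained.

Applying it instead to a countable dense subgroup of $\mathrm{SU}(2)^\N$ acting by translations gives a topologically transitive flow on a simply connected Peano continuum of dimension at most three with an infinite-dimensional minimal equicontinuous factor. Hence the assumption on free subgroups cannot be removed from Theorem~\ref{thm:lc}. The answers to the two questions of \cite{Edeko} thus depend on the local topology of the phase space: they are positive for ANRs and negative for locally path-connected spaces.
\end{remark}

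\end{document}
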